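\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{defn}[thm]{{\sc Definition}}
\newtheorem{claim}[thm]{{\sc Claim}}
\newtheorem{question}[thm]{{\sc Question}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ext}{{\mathcal E}xt}
\newcommand{\reg}{{\rm reg}}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1\quad}}

\title[Higher direct images without a K\"ahler form]{Higher direct images
of Lagrangian fibrations without a K\"ahler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the higher direct images of the structure sheaf for
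equidimensional Lagrangian fibrations. The total space may be singular
and need not be K\"ahler, even locally over the base. Over a smooth base
these sheaves are locally free and form an exterior algebra. They are the
bundles of differential forms if the smooth fibres carry a flat
nondegenerate $(1,1)$-class of any signature. Examples show that neither
hypothesis can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

We work with the following notions, which involve no positivity.

\begin{defn}
A symplectic space is a connected normal complex space $X$ of dimension
$2n>0$ with rational singularities, together with a closed nondegenerate
holomorphic $2$-form $\sigma$ on $X_{\reg}$. A Lagrangian fibration is a
proper surjective morphism $f:X\to S$ with connected fibres onto a normal
space of dimension $n$ such that $\sigma$ vanishes on the general fibre.

Over a dense Zariski open set $S^\circ$, such an $f$ is a smooth family of
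complex tori (Lemma \ref{basic}). A pseudo-polarization is a section
$\eta$ of $R^2f_*\C$ over such a set which is of type $(1,1)$ and
satisfies $\eta^n\ne0$ on each fibre.
\end{defn}

\noindent
The form $\sigma^n$ identifies $\OO_X$ with the dualizing sheaf $\omega_X$.
The main theorem computes its higher direct images.

\begin{thm}\label{main}
Let $f:X\to S$ be an equidimensional Lagrangian fibration of a symplectic
space over a complex manifold.
\begin{enumerate}
\item The sheaf $R^1f_*\OO_X$ is locally free of rank $n$, its determinant
is $\omega_S$, and the cup product gives isomorphisms
$$\textstyle\bigwedge^iR^1f_*\OO_X\cong R^if_*\OO_X\qquad(i\ge0).$$
In particular, for every scheme-theoretic fibre $X_s$, the algebra
$H^\bullet(X_s,\OO_{X_s})$ is an exterior algebra on $n$ generators.
\item Every pseudo-polarization of $f$ induces isomorphisms
$$R^if_*\OO_X\cong\Omega^i_S\qquad(i\ge0).$$
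\end{enumerate}
\end{thm}

\head{Remark 1.}
If $X$ is K\"ahler, then $f$ is automatically equidimensional and
pseudo-polarized. The isomorphisms in (2) were found by Matsushita
\cite{Mat05} for projective manifolds $X$ and $S$. Schnell \cite{Schn}
proved them for K\"ahler manifolds $X$, compact or not, over a smooth base.
Projective fibrations of smooth $X$ over singular bases were treated by Ou
\cite{Ou} and by M\"uller and Xu \cite{MX}. For flat proper morphisms of
algebraic varieties with rational singularities, local freeness is a
theorem of Koll\'ar and Kov\'acs \cite{KK}. These results rest on
Koll\'ar's theorems \cite{Kol} or on the decomposition theorem for $f$,
which are not available in our setting.

\medskip
Both hypotheses of Theorem \ref{main} are needed.

\head{Example 1.}
There is a smooth Lagrangian fibration of a compact fourfold over a
Kodaira surface $S$ with $R^1f_*\OO_X\cong\OO_S^{\oplus2}\not\cong\Omega^1_S$.

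\head{Example 2.}
There is a pseudo-polarized Lagrangian fibration of a smooth fourfold over
a ball such that $R^2f_*\OO_X$ has torsion.

\medskip
For a singular base we obtain the following. Here $\Omega^{[i]}_S$ is the
reflexive hull of $\Omega^i_S$.

\begin{cor}\label{normal}
Let $f:X\to S$ be a Lagrangian fibration of a symplectic space over a
normal space.
\begin{enumerate}
\item If $f$ is equidimensional, then $R^if_*\OO_X$ is maximal
Cohen--Macaulay for $0\le i\le n$ and is the reflexive hull of
$\bigwedge^iR^1f_*\OO_X$. If $f$ is also pseudo-polarized, it is isomorphic
to $\Omega_S^{[i]}$.
\item If $X$ is K\"ahler, then $R^if_*\OO_X\cong\Omega_S^{[i]}$ for all $i$,
with no further assumption.
\end{enumerate}
\end{cor}

\head{Remark 2.}
Part (1) uses a recent preprint of Z.~Xu \cite{Xu}, only to know that $S$
has quotient singularities. Theorem \ref{main} and part (2) do not depend
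on it. We leave the converse of Theorem \ref{main} open.

\begin{question}
Suppose that $S$ is smooth and that all $R^if_*\OO_X$ are locally free.
Is $f$ equidimensional?
\end{question}

The proof twists $\OO_X$ by a family of line bundles and compares the
length of the resulting complex with the codimension of its support. This
method was used by Arinkin for compactified Jacobians \cite{Ari}. It is a
coherent analogue of Ng\^o's support theorem \cite{Ngo}, whose K\"ahler
version is in \cite{dCKS}. The work lies in obtaining its two inputs without
a K\"ahler form. Section 2 gives the first, a bound for the support.
Section 3 contains the proofs of the statements above. The second input,
that every fibre has only constant functions, is proved in Section 4.

\section{Preliminary}

We use functorial resolutions, so that vector fields and group actions
lift. By Kebekus and Schnell \cite[Theorem 14.1]{KeS}, reflexive forms
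can be pulled back along any morphism between complex spaces with rational
singularities, compatibly with composition and with the usual pull-back.
We write $\sigma_M$ for the pull-back of $\sigma$ to a manifold $M$ mapping
to $X$. For a local function $g$ on $X$, the Hamiltonian field $\xi_g$ is
defined on $X_{\reg}$ by $\iota_{\xi_g}\sigma=dg$. It extends to $X$ by
normality.

The first lemma is known in the projective case \cite{Kal,Mat00,Schw}.
Stratify $X$ by its iterated singular loci.

\begin{lem}\label{basic}
Let $f:X\to S$ be a Lagrangian fibration.
\begin{enumerate}
\item The form $\sigma_\Sigma$ is nondegenerate on every stratum $\Sigma$.
\item The general fibre is a complex torus contained in $X_{\reg}$.
\item If $f$ is equidimensional, every irreducible component of every fibre
meets $X_{\reg}$ and is Lagrangian.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The local flow $a:\Delta\times X\to X$ of $\xi_g$ preserves $\Sigma$
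and satisfies $a^*\sigma=\sigma+dz\wedge dg$. Restriction to
$\Delta\times\Sigma$ gives $\iota_{\xi_g}\sigma_\Sigma=dg|_\Sigma$. These
covectors span the cotangent spaces of $\Sigma$.

(2) Let $t_1,\dots,t_n$ be coordinates on an open set of $S_{\reg}$ and put
$\xi_j=\xi_{t_j\circ f}$. Since the general fibre is Lagrangian, these
fields annihilate $f^{-1}\OO_S$ and commute. By properness they integrate
to a fibrewise action of $\C^n$. Along a general fibre, $f$ is submersive
on each stratum, so by the formula in (1) all orbits have dimension $n$.
The intersection of this fibre with ${\rm Sing}\,X$ is invariant and has
smaller dimension, hence is empty. The fibre is then a single orbit.

(3) Let $V$ be a component and $x\in V$ a general point. Choose an arc
$\Delta\to X$ centred at $x$ such that $\Delta^*$ maps to $S^\circ$. The
closure of $X\times_S\Delta^*$ in $X\times\Delta$ has a central fibre of
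pure dimension $n$ which contains $x$, hence $V$. Let $u:M\to\Delta$ be a
resolution of this closure. Then $\sigma_M\wedge du=0$. At a general point
of a component of $u^{-1}(0)$ we can write $u=z^m$, so that
$\sigma_M\wedge dz=0$ and $\sigma_M$ vanishes on that component. Thus $V$
is isotropic in the stratum through $x$. By (1), this stratum has dimension
$2n$.
\end{proof}

For the rest of this section, $S$ is a small polydisk with coordinates
$t_1,\dots,t_n$ and $f$ is equidimensional. Since $X$ is Cohen--Macaulay,
$f$ is flat. We keep the fields $\xi_j$ and the action of $\C^n$.

A perfect complex has \emph{amplitude in $[a,b]$} if it is locally
represented by finite free modules in degrees $a,\dots,b$. This holds near
a point if and only if the derived fibre at that point has cohomology only
in those degrees. We use the acyclicity lemma in the following form.

\begin{itemize}
\item[(A)] If a perfect complex on a manifold has amplitude in $[a,a+l]$,
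then every component of its support has codimension at most $l$. If the
support has codimension at least $l$, the cohomology is concentrated in
degree $a+l$.
\end{itemize}

Let $e_1,\dots,e_k\in H^1(X,\OO_X)$. Represent them by
$\bar\partial$-closed $(0,1)$-forms $\theta_j$ on a resolution $Y$ of $X$.
The exponential sequence gives a line bundle
${\mathcal L}=(L_\chi)_{\chi\in\C^k}$ on $X\times\C^k$ whose pull-back to
$Y\times\C^k$ has Dolbeault operator $\bar\partial+\sum\chi_j\theta_j$.
By flatness,
$${\mathcal K}=R(f\times{\rm id})_*{\mathcal L}$$
has amplitude in $[0,n]$, and its derived fibre at $(s,\chi)$ is
$R\Gamma(X_s,L_\chi)$. As $X$ has rational singularities, the Dolbeault
complex on $Y\times\C^k$ computes ${\mathcal K}$. Wedge products of the
$\theta_j$ therefore define a morphism from the Koszul complex,
\begin{equation}\label{kos}
\textstyle\kappa:\bigl(\bigwedge^\bullet\C^k\otimes\OO_{S\times\C^k},\
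\chi\wedge\bigr)\longrightarrow{\mathcal K}.
\end{equation}
At $(s,0)$ it induces the cup product
$\bigwedge^\bullet\C^k\to H^\bullet(X_s,\OO_{X_s})$.

\begin{prop}\label{discrete}
Let $Z\subset S$ be a locally closed submanifold on which $t_1,\dots,t_k$
are coordinates, and let $b\in Z$ be general. After shrinking $S$ around
$b$, there are classes $e_1,\dots,e_k\in H^1(X,\OO_X)$ with the following
properties.
\begin{enumerate}
\item They are linearly independent in $H^1(X_b,\OO_{X_b})$.
\item Let ${\mathcal G}$ be a coherent sheaf on $X_b$, equivariant for the
action of $\C^k$ generated by $\xi_1,\dots,\xi_k$. Then
$H^\bullet(X_b,{\mathcal G}\otimes L_\chi)=0$ for all $\chi$ outside a closed
discrete subset of $\C^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Gamma=(X_b)_{\rm red}$. The proof has three steps.

\head{Step 1.}
We construct the classes by contracting $\sigma$ with tangent vectors of
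$Z$, as Matsushita does along the discriminant \cite{Mat05}. Let $M$ be a
resolution of $f^{-1}(Z)_{\rm red}$ and $M'$ a resolution of
$(M\times_XM)_{\rm red}$, with projections $p_1,p_2:M'\to M$. Both are
submersive over $Z$ near $b$. By Lemma \ref{basic}, $\sigma_M$ is closed
and vanishes on the fibres over $Z$. So locally
$\sigma_M=\sum\tilde\alpha_j\wedge dt_j$. The restrictions
$\alpha_j=\tilde\alpha_j|_{M_b}$ are global closed holomorphic $1$-forms,
and
$$\alpha_j(\xi_i)=\delta_{ij},\qquad
p_1^*\alpha_j=p_2^*\alpha_j\ \text{ on }M'_b.$$

We claim that local primitives of $\alpha=(\alpha_j)$ descend along
$\pi:M_b\to\Gamma$. Let $\phi_w$ be the germ of the primitive vanishing at
$w\in M_b$. If $\pi(w)=\pi(w')=x$, then $\phi_w(y)-\phi_{w'}(y')$ is
locally constant on $M'_b$ and zero over $(w,w')$. By properness it vanishes
on $M_b\times_\Gamma M_b$ near $(w,w')$. Taking $y'=w'=w$, we see that
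$\phi_w$ vanishes on $\pi^{-1}(x)$. Hence the germs glue along
$\pi^{-1}(x)$, and the resulting function is constant on the nearby fibres
of $\pi$.

We obtain continuous local functions $\phi=(\phi_j)$ on $\Gamma$, well
defined up to constants, with $\phi(v\cdot x)=\phi(x)+v$ for small
$v\in\C^k$. Their graphs are analytic by Remmert's theorem, so their
pull-backs to any manifold are holomorphic. The multivalued function
$\bar\phi_j$ defines a class in $H^1(\Gamma,\C)=(R^1f_*\C)_b$. Let $e_j$ be
its image in $(R^1f_*\OO_X)_b$, with the sign chosen so that its Dolbeault
representative on a manifold over $\Gamma$ is $d\bar\phi_j$.

If $\sum\chi_j\bar\alpha_j=\bar\partial u$ on the compact manifold $M_b$,
then $u$ is pluriharmonic, hence locally constant, and $\chi=0$. This
proves (1).

\head{Step 2.}
We reduce (2) to a vector bundle on a manifold, by induction on the
dimension of the support. Filtering by powers of the ideal of the reduced
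support and then restricting to its components, we may assume that
${\mathcal G}$ is a sheaf on an invariant irreducible subvariety $V$.
Resolve the canonical modification of $V$ that makes ${\mathcal G}$ locally
free modulo torsion. This gives an equivariant resolution $\rho:V'\to V$
and an equivariant vector bundle
${\mathcal G}'=\rho^*{\mathcal G}/{\rm torsion}$. The cohomology sheaves of
the cone of ${\mathcal G}\to R\rho_*{\mathcal G}'$ are equivariant and have
smaller support. So it suffices to treat ${\mathcal G}'$ on $V'$.

\head{Step 3.}
The cohomology $H_\chi$ of ${\mathcal G}'\otimes L_\chi$ is that of
$\bar\partial_\chi=\bar\partial+\sum\chi_j\,d\bar\phi_j$ on the fixed space
$A^{0,\bullet}(V',{\mathcal G}')$. The group $\C^k$ acts on this space by
operators $T_v$ commuting with $\bar\partial_\chi$. Fix Hermitian metrics.
There is a constant $C$ such that $\|T_v\|_{L^2}\le e^C$ for $|v|\le1$.
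By elliptic theory the quotient seminorm on $H_\chi$ is a norm. Hence the
same bound holds for the eigenvalues of $T_v$ on $H_\chi$,
\emph{independently of $\chi$}.

Write $\ell_j$ and $\ell_j'$ for the Lie derivatives along $\xi_j$ and
$\bar\xi_j$. Cartan's formula gives
$$\bar\partial_\chi\iota_{\bar\xi_j}+\iota_{\bar\xi_j}\bar\partial_\chi
=\ell'_j+\chi_j,$$
so $\ell'_j=-\chi_j$ on $H_\chi$. If $\lambda=(\lambda_j)$ is a joint
eigenvalue of the commuting operators $\ell_j$ on $H_\chi$, then $T_v$ has
the eigenvalue $\exp\sum(\lambda_jv_j-\chi_j\bar v_j)$. Therefore
\begin{equation}\label{tube}
|\lambda-\bar\chi|\le C.
\end{equation}

The set $\Xi\subset\C^{2k}$ of all such pairs $(\chi,\lambda)$ is closed
analytic. Indeed, the $\ell_j$ act $\OO_{\C^k}$-linearly on the coherent
direct images of ${\mathcal G}'\otimes{\mathcal L}$ on $\C^k$, making them
modules over $\OO_{\C^k}[\lambda]$. The union of their supports in $\C^{2k}$
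is $\Xi$, by base change in the highest degree in which a given eigenvalue
occurs.

By (\ref{tube}), the pluriharmonic function ${\rm Re}\sum\lambda_j\chi_j$
is at least $|\chi|^2-C|\chi|$ on $\Xi$, and it is proper there. It attains
its minimum on each irreducible component, so it is constant on it. Each
component is thus compact, hence a point. Again by (\ref{tube}), the
projection of $\Xi$ to the first factor is proper, and (2) follows.
\end{proof}

\section{Higher direct images and differential forms of the base}

In this section we use Theorem \ref{constant}, which states that
$H^0(X_s,\OO_{X_s})=\C$ for all $s$. Its proof does not depend on this
section.

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (1) is local, so we work over a small polydisk. Put
$E=R^1f_*\OO_X$. Represent $Rf_*\OO_X$ by a free complex $A^\bullet$ in
degrees $0,\dots,n$ which is minimal at the centre. By Theorem
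\ref{constant}, $A^0$ has rank one and is generated by the cycle $1$.
Hence
\begin{equation}\label{split}
A^\bullet=\OO_S\oplus A^{\ge1},\qquad E=\ker(A^1\to A^2).
\end{equation}
So $E$ is reflexive, and it has rank $n$ by Lemma \ref{basic}. Relative
duality and (\ref{split}) show that the trace
$R^nf_*\OO_X=R^nf_*\omega_X\to\omega_S$ is an isomorphism.

\head{Step 1.}
We show that, outside an analytic set of codimension at least two, $E$ is
locally free and the cup product $\bigwedge^nE\to\omega_S$ is bijective.

Let $b$ be a general point of a divisor, and take $e_1,\dots,e_{n-1}$ from
Proposition \ref{discrete}. Restrict (\ref{kos}), in the derived sense, to
the germ of $\{b\}\times\C^{n-1}$ at $0$. Let ${\mathcal K}_b$ be the target
and ${\mathcal C}$ the cone. The map
\begin{equation}\label{cup}
\textstyle\bigwedge^\bullet\C^{n-1}\to H^\bullet(X_b,\OO_{X_b})
\end{equation}
is bijective in degree $0$ and injective in degree $1$. So ${\mathcal C}$
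has amplitude in $[1,n]$. It is supported at $0$ by Proposition
\ref{discrete}. By (A), its only cohomology is
$H^n({\mathcal C})=H^n({\mathcal K}_b)$.

The last differential of the minimal model of ${\mathcal K}_b$ has linear
part
$$\textstyle\sum\chi_je_j:H^{n-1}(X_b,\OO_{X_b})\to H^n(X_b,\OO_{X_b})=\C.$$
The space $X_b$ is Gorenstein with trivial dualizing sheaf. By Serre
duality and the independence of the $e_j$, the image of this differential
is the maximal ideal. Thus ${\mathcal C}\simeq\C[-n]$, and the cohomology
of its derived fibre has total dimension $2^{n-1}$. It follows that
$\sum_i h^i(X_b,\OO_{X_b})\le2^n$, with equality only if (\ref{cup}) is
injective.

Semicontinuity gives $h^i(X_b,\OO_{X_b})\ge\binom ni$, so equality holds.
Hence all $R^if_*\OO_X$ are locally free near $b$ and commute with base
change. Moreover $e_1\cdots e_{n-1}\ne0$ on $X_b$. By Serre duality there
is $e_n\in E_b$ with $e_1\cdots e_n\ne0$ on $X_b$, as required.

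\head{Step 2.}
We show that $E$ is locally free everywhere. Trivialize $\omega_S$. The
$n$-fold product followed by the trace is a morphism
$(A^{\ge1})^{\otimes n}\to\OO_S[-n]$ in the derived category, and it is
locally represented by a map of complexes. So the cup product
$c:\bigwedge^nE\to\OO_S$ is the restriction of a multilinear form on the
free module $A^1$. After antisymmetrizing, we can write
$$\textstyle c=\sum_Iw_I\,x_{i_1}\wedge\dots\wedge x_{i_n}|_E,
\qquad w_I\in\OO_S,$$
where the $x_i$ are the coordinates of $A^1$.

On the open set $U$ of Step 1 we have
$x_{i_1}\wedge\dots\wedge x_{i_n}|_E=u_Ic$ with holomorphic $u_I$. The $u_I$
extend to $S$ by Hartogs' theorem, and $\sum w_Iu_I=1$. So some $u_I$ is a
unit near the centre. There the map
$(x_{i_1},\dots,x_{i_n}):E\to\OO_S^n$ is bijective on $U$, hence bijective
because $E$ is reflexive. It follows that $c$ is an isomorphism as well.

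\head{Step 3.}
We lift the action of $\C^n$ to the line bundle $\exp(e)$, for any
$e\in H^1(X,\OO_X)$. Let $(e_{\alpha\beta})$ be a \v Cech cocycle for $e$.
Translations act trivially on $H^1(\OO)$ of a torus. So the section
$\xi_je$ of $E$ vanishes generically, hence everywhere, and
$\xi_je_{\alpha\beta}=g_{j\alpha}-g_{j\beta}$. The $g_{j\alpha}$ define a
lift of $\xi_j$ to $\exp(e)$. The commutators of these lifts are functions
on $X$. On a general fibre, $\exp(e)$ has a flat connection, and the lifts
differ from the covariant derivatives by constants. Thus the commutators
vanish, and the lifts integrate to an action.

\head{Step 4.}
Apply (\ref{kos}) to a basis of $E$, and let ${\mathcal T}$ be the cone of
$\kappa$ on $S\times\C^n$. At each point $(s,0)$ the cup product is
bijective in degrees $0$ and $n$. Hence ${\mathcal T}$ has amplitude in
$[0,n-1]$ on a neighbourhood of $S\times\{0\}$.

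Suppose that ${\mathcal T}$ is nonzero on this neighbourhood. By (A), its
support has a component of dimension at least $n+1$. A suitable open piece
of this component is a manifold which maps submersively onto a locally
closed submanifold $Z\subset S$, say of dimension $k$. We may assume that
$t_1,\dots,t_k$ are coordinates on $Z$. Choose a point $(b,a)$ of this
piece with $b$ general in $Z$. The fibre of the support over $b$ has
dimension at least $n+1-k$ at $a$. So it meets every affine $k$-plane of
$\C^n$ through $a$ in a set of positive dimension.

Take the plane whose direction is spanned by the values at $b$ of the
classes of Proposition \ref{discrete}. By Step 3, that proposition applies
to ${\mathcal G}=L_a|_{X_b}$. Hence the support of ${\mathcal K}$ meets the
plane in a discrete set. The support of the Koszul complex meets it in at
most one point. This is a contradiction.

Thus $\kappa$ is a quasi-isomorphism near $S\times\{0\}$. Its derived
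restrictions to $S\times\{0\}$ and to the points $(s,0)$ give
assertion (1).

\head{Step 5.}
We return to an arbitrary manifold $S$ and prove (2). Over $S^\circ$, the
rule $dg\mapsto\iota_{\xi_{g\circ f}}\eta$ defines a homomorphism
$\psi:\Omega^1_S\to E$. On a smooth fibre let $\alpha_j$ be the $1$-forms
dual to the $\xi_j$. Then
$$\textstyle\eta=\sum\alpha_j\wedge\psi(dt_j),\qquad
\sigma^n=\pm n!\,\alpha_1\wedge\dots\wedge\alpha_n\wedge
dt_1\wedge\dots\wedge dt_n.$$
So $\bigwedge^n\psi:\omega_S\to\bigwedge^nE=\omega_S$ is multiplication by
$\int_{X_s}\eta^n$, up to a universal nonzero factor. This is a nonzero
constant. It therefore suffices to extend $\psi$ holomorphically to $S$.
As $E$ is locally free, it is enough to do so in codimension one.

We may thus assume that $S$ is a polydisk and $S^\circ=\{t_1\ne0\}$. Let
$Y\to X$ be a log resolution which is an isomorphism over $S^\circ$, and let
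$D$ be the reduced divisor over $\{t_1=0\}$. Since $S^\circ$ has the
homotopy type of a circle, $\eta$ lifts to a class in
$$H^2(Y\setminus D,\C)={\mathbb H}^2(Y,\Omega^\bullet_Y(\log D)).$$
Its image in $H^2(Y,\OO_Y)=H^0(S,\bigwedge^2E)$ vanishes on $S^\circ$, hence
everywhere. So the class comes from $\Omega_Y^{\ge1}(\log D)$, and it yields
$\eta'\in H^1(Y,\Omega^1_Y(\log D))$ which restricts to $\eta$ on the smooth
fibres. The lifts of the $\xi_j$ to $Y$ are tangent to $D$. Hence
$\iota_{\xi_j}\eta'\in H^1(Y,\OO_Y)$ is defined, and it extends
$\psi(dt_j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
(1) We use the following theorem \cite[Theorem 1.2(2)]{Xu}, obtained
independently in \cite{Liu}: a normal analytic germ which is the image of a
smooth germ under a finite surjection is isomorphic to $(\C^n,0)/G$, where
$G$ is a finite linear group acting freely in codimension one.

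By Lemma \ref{basic}, each fibre meets $X_{\reg}$. A general
$n$-dimensional slice through such a point is smooth and finite over $S$.
So locally $S=\tilde S/G$ as above. The normalization $\tilde X$ of
$X\times_S\tilde S$ is \'etale over $X$ in codimension one, because $f$ is
equidimensional. Since $X$ has canonical singularities, so does $\tilde X$,
which is therefore a symplectic space. Theorem \ref{main} applies to
$\tilde X\to\tilde S$. Taking invariants, we see that $R^if_*\OO_X$ is a
direct summand of the direct image of a vector bundle on $\tilde S$. It is
thus maximal Cohen--Macaulay, and in particular reflexive. The
isomorphisms of Theorem \ref{main} extend from $S_{\reg}$.

(2) Let $Y$ be a resolution of $X$ and $h:Y\to S$ the induced map. Locally
over $S$, the manifold $Y$ is K\"ahler. So
$R^if_*\OO_X\cong R^ih_*\omega_Y$ is torsion free by Takegoshi's theorem
\cite{Tak}. We repeat the argument of \cite{Mat00}. The class of
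$\bar\sigma_Y$ in $R^2h_*\OO_Y$ vanishes generically, hence everywhere. So
$\sigma$ pulls back to zero on every compact K\"ahler manifold mapping into
a fibre of $h$. By Lemma \ref{basic}(1), $f$ is equidimensional.

Consequently a section $\alpha$ of $\Omega_S^{[i]}$ pulls back to a
reflexive form on $X$, and then to a form on $Y$. Let $\eta$ be the
pull-back of the K\"ahler form of $X$. The rule
$$\alpha\mapsto[h^*\alpha\wedge\sigma_Y^{n-i}\wedge\eta^i]$$
defines a map $\Omega^{[i]}_S\to R^ih_*\omega_Y$ for $i\le n$. Over
$S_{\reg}$ it is a nonzero constant multiple of the isomorphism
$\bigwedge^i\psi$ of Step 5. Its source is reflexive and its target is
torsion free, so it is an isomorphism. For $i>n$ both sheaves vanish.
\end{proof}

\head{Construction of Example 1.}
Let $S$ be the quotient of $\C^2$ by the transformations
$$(z,w)\mapsto(z+a,\ w+\bar az+c),\qquad a,c\in{\mathbb Z}[i].$$
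This is a primary Kodaira surface, so $h^0(\Omega^1_S)=1$. The lattice
$\Lambda={\mathbb Z}[i]\,dz+{\mathbb Z}[i]\,dw$ of closed forms is
invariant. Hence $X=T^*S/\Lambda\to S$ is a smooth Lagrangian fibration.
The bundle $R^1f_*\OO_X$ is the flat bundle conjugate to $T_S$. Its factors
of automorphy are $u(a)=u(z+a)u(z)^{-1}$, where
$u(z)=\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$. It is
therefore trivial. \qed

\head{Construction of Example 2.}
We describe a torus fibration by an immersion of its base into a flat
space, as in special geometry \cite{ACD}. Let $B$ be an elliptic curve,
$A\subset B^3$ the kernel of the sum map, and $G={\mathfrak S}_3$. Then
$A/G={\mathbb P}^2$. Let $C\subset A$ be the preimage of a general line, and
let $N\subset T^*A$ be its conormal bundle. It is the pull-back of the
conormal bundle of the line, so $N/G$ is the blow-up of $\C^2$ at the
origin. The nontrivial stabilizers on $N$ are generated by reflections of
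order two.

The tangent bundle of $T^*A$ is trivial with fibre $H=W\oplus W^*$, where
$W=T_0A$. An invariant Hermitian metric on $W$ defines a real form
$H_{\mathbb R}=\{(w,\langle\,\cdot\,,w\rangle)\}$ of $H$. Along $C$ the
tangent space of $N$ is the sum of a line in $W$ and its annihilator, so it
meets $H_{\mathbb R}$ only in $0$. This remains true after we replace $N$ by
the preimage of a small ball $S\subset\C^2$ around the origin.

Since $H_{\mathbb R}\cong H_1(A,{\mathbb R})$ as a $G$-module, there is an
invariant lattice $\Lambda\subset H_{\mathbb R}^*\subset H^*$. It restricts
to closed holomorphic $1$-forms on $N$ which form a lattice in each
cotangent space. The quotient $(T^*N/\Lambda)/G$ has only transversal $A_1$
singularities. Blowing them up gives a symplectic manifold $X$ and an
equidimensional Lagrangian fibration $f':X\to S'=N/G$.

For the tori we have $H^1=H$ and $H^{1,0}=T_N$. The canonical symplectic
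form on $H$ is invariant, vanishes on $T_N$, and is purely imaginary on
$H_{\mathbb R}$. Its inverse in $\bigwedge^2H$ is therefore a
pseudo-polarization, and Theorem \ref{main} gives
$R^1f'_*\OO_X\cong\Omega^1_{S'}$. Let $g:S'\to S$ be the blow-down and
$f=g\circ f'$. By the Leray spectral sequence, $R^2f_*\OO_X$ contains the
nonzero skyscraper sheaf $R^1g_*\Omega^1_{S'}$. \qed

\section{Functions on singular fibres}

It remains to prove the following.

\begin{thm}\label{constant}
Under the assumptions of Theorem \ref{main},
$H^0(X_b,\OO_{X_b})=\C$ for every $b\in S$.
\end{thm}

\head{Remark 3.}
Over a curve this is cohomological flatness in the sense of Raynaud
\cite{Ray}; see \cite{Via} for complex manifolds. In higher dimension we
apply Hodge theory only to morphisms which are projective \emph{over} the
fibre. Along the fibre itself we use the maximum principle, as in the
theorem of the fixed part \cite[\S7]{Schm}.

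\medskip
Let $p:Z\to V$ be a projective morphism of reduced compact complex spaces,
and let $m\in H^0(V,R^rp_*\OO_Z)$. We recall some standard facts, which are
obtained from simplicial resolutions and their relative logarithmic de Rham
complexes \cite{Del,Ste,SZ,DB}.

\begin{itemize}
\item[(a)] The mixed Hodge structure $H_x=H^r(Z_x,\C)$ has only types
$(i,j)$ with $i,j\ge0$. The projection $H_x\to\Gr^0_FH_x$ factors through a
natural map $H^r(Z_x,\OO_{Z_x})\to\Gr_F^0H_x$, which is bijective if $Z_x$
is Du Bois. Let $m_x\in\Gr_F^0H_x$ be the image of $m$.
\item[(b)] Over a smooth dense Zariski open set $V^\circ$, the $H_x$ form a
graded-polarized variation of mixed Hodge structure, and $x\mapsto m_x$ is
holomorphic.
\item[(c)] By an \emph{arc} we mean a map $\Delta\to V$ sending $\Delta^*$
to $V^\circ$, taken after a sufficiently ramified base change. On an arc,
$F$ and $W$ extend to the canonical extension with $\Gr_F\Gr^W$ locally
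free. The fibre $H_\infty$ at $0$, with the relative monodromy filtration
$M$, is a mixed Hodge structure with nonnegative types. The $W_q$ are
substructures, and the logarithm $N$ of the monodromy has type $(-1,-1)$.
If $x$ is the centre of the arc, the specialization
${\rm sp}:H_x\to H_\infty$ is a morphism of mixed Hodge structures. The
section $m$ extends to the extended bundle $\Gr^0_F$, with value
${\rm sp}(m_x)$ at $0$.
\end{itemize}

\noindent
The last assertion holds because the extended $\Gr_F^0$ is the $r$-th direct
image of the structure sheaf of a simplicial model over $\Delta$, and $m$
pulls back to this model.

For a mixed Hodge structure $H$ with nonnegative types, $F^q\cap W_q$ maps
isomorphically onto the $(q,0)$-part of $\Gr_q^W$. Hence
$$\textstyle U(H)=\bigoplus_q\overline{F^q}\cap W_q$$
is a functorial complement of $F^1$. Let $e_x\in U(H_x)$ be the lift of
$m_x$.

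\begin{lem}\label{fixed}
The elements $e_x$, $x\in V$, form a section of $R^rp_*\C$.
\end{lem}

\begin{proof}
We begin with a form of the maximum principle.

\begin{claim}\label{max}
Let $u$ be a smooth section over $V^\circ$ of the Hodge bundle $H^{0,j}$ of
$\Gr^W_j$, with Chern connection $D'+D''$. If $D'D''u=0$ and $|u|$ is
bounded near $0$ on every arc, then $u$ is flat for the Gauss--Manin
connection of $\Gr_j^W$.
\end{claim}

On $H^{0,j}$ the Gauss--Manin connection is $D'+D''+\vartheta^*$, where
$\vartheta$ is the Higgs field. On any disk, Griffiths' curvature formula
gives
$$\partial_z\partial_{\bar z}|u|^2=|D'u|^2+|D''u|^2+|\vartheta^*u|^2.$$
So $|u|^2$ is plurisubharmonic. Pass to a resolution of $V$. The maximum
principle on disks transversal to the boundary shows that $|u|^2$ is locally
bounded near general boundary points. It therefore extends to a
plurisubharmonic function on a compact manifold, and is locally constant.
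All three terms vanish, which proves the claim.

Call a holomorphic section \emph{regular} if it extends to the canonical
extension on every arc. By Schmid's estimates \cite{Schm}, the norm of a
regular section of $H^{0,j}$ grows at most like a power of $|\log|z||$.
The logarithm of this norm is subharmonic, so the norm is bounded near $0$.

We show that every regular section $m$ of $\Gr^0_F$ is the image of a sum
$\sum\bar\tau_q$, where $\tau_q$ is a flat section of $F^q\cap W_q$ whose
limit on every arc lies in $F^q\cap M_q$. We use induction on the least $q$
such that $m$ lies in $W_q\Gr_F^0$. By Claim \ref{max}, the image $m_q$ of
$m$ in $H^{0,q}$ is flat. Let $\tau$ be the holomorphic section of
$F^q\cap W_q$ which lifts $\bar m_q$. It is regular by (c).

On an arc, the limit of $\bar m_q$ is killed by $N$, so it lies in the
subspace $F^q\cap M_q$ of $\Gr^W_qH_\infty$. By strictness and the
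uniqueness of the lift, $\tau(0)\in F^q\cap M_q$. Hence
$$N\tau(0)\in F^{q-1}\cap M_{q-2}=0.$$
So on the arc $\tau=\tau'+\tau''$, where $\tau'$ is flat and single-valued,
and $\tau''$ is a section of the extension of $W_{q-1}$ vanishing at $0$.

Let $u$ be the image of $m-\bar\tau$ in $H^{0,q-1}$. It is bounded near $0$
on every arc, because $m-\bar\tau'$ extends holomorphically and the image
of $\tau''$ in $\Gr^W_{q-1}$ tends to zero in norm. By Griffiths
transversality, $\beta=\nabla\tau$ is a holomorphic $1$-form with values in
$F^{q-1}\cap W_{q-1}\cong H^{q-1,0}$. We have $D''u=-\bar\beta$, and hence
$D'D''u=0$. Claim \ref{max} gives $\beta=0$. Thus $\tau$ is flat, and the
induction hypothesis applies to the regular section $m-\bar\tau$.

For the given $m$ we conclude that $e=\sum\bar\tau_q$ is flat on $V^\circ$,
and that its limit on an arc with centre $x$ lies in $U(H_\infty)$. This
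limit and ${\rm sp}(e_x)$ both lift ${\rm sp}(m_x)$, so they are equal.
Every local branch of $V$ at $x$ contains an arc. Hence the germ of section
of $R^rp_*\C$ defined by $e_x$ agrees with $e$ on $V^\circ$ near $x$. It
also agrees with $e$ on $V\setminus V^\circ$, by induction on $\dim V$.
\end{proof}

From now on $S$ is a small ball centred at $b$ with coordinates
$t_1,\dots,t_n$, and $\Gamma=(X_b)_{\rm red}$. By Lemma \ref{basic}, a
general point of any component of $\Gamma$ is a smooth point of $X$. A
transversal slice through it is finite over $S$, after shrinking $S$.

Let $K$ be the derived direct image of $\C_{X_{\reg}}$ on $X$. Fix
$0<\lambda<1$ and a general homogeneous polynomial $P(t_1,\dots,t_n)$ of
some positive degree. On both $S$ and $X$, let $j$ be the inclusion of
$\{P\ne0\}$, and let $\LL$ be the local system on this set spanned by the
branches of $P^{-\lambda}$.

\begin{lem}\label{top}
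Every section of $R^{n-1}j_*(K\otimes\LL)|_\Gamma$ is the pull-back of an
element of $(R^{n-1}j_*\LL)_b$.
\end{lem}

\begin{proof}
We use the perverse $t$-structure \cite[Chapter X]{KaS}. A constructible
complex $C$ lies in ${}^pD^{\ge a}$ if $i_\Sigma^!C\in D^{\ge a-\dim\Sigma}$
for all strata $\Sigma$. If its support has dimension at most $d$, it then
lies in $D^{\ge a-d}$. We have $K\in{}^pD^{\ge2n}$.

Restriction to a slice followed by the trace gives a splitting
$Rf_*K=\C_S\oplus K'$. Let $\Sigma\subset S$ be a stratum of codimension
$c\ge1$. By equidimensionality its preimage has codimension $c$ in the
manifold $X_{\reg}$. Hence $i_\Sigma^!Rf_*K\in D^{\ge2c}\subset D^{\ge c+1}$.
On the open stratum $K'\in D^{\ge1}$, since the fibres are connected. Thus
$K'\in{}^pD^{\ge n+1}$.

Let $C$ be $K$ or $K'$, and let $a$ be $2n$ or $n+1$ accordingly. As $j$ is
the complement of a principal divisor, $j_!$ and $Rj_*$ are $t$-exact. So the
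cone of $j_!(C\otimes\LL)\to Rj_*(C\otimes\LL)$ lies in ${}^pD^{\ge a-1}$.
Outside $\Gamma$, respectively $b$, the divisor $\{P=0\}$ is transversal to
a Whitney stratification adapted to $C$, by Bertini's theorem. The monodromy
of $\LL$ around it is nontrivial, so the cone vanishes there. We obtain
$$Rj_*(K\otimes\LL)|_\Gamma\in D^{\ge n-1},\qquad
Rj_*(K'\otimes\LL)_b\in D^{\ge n}.$$
By the first inclusion, the sections in question form the group
$${\mathbb H}^{n-1}(\Gamma,Rj_*(K\otimes\LL))
=R^{n-1}j_*(Rf_*K\otimes\LL)_b.$$
By the second, this group is $(R^{n-1}j_*\LL)_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
We embed $\OO_{X_b}$ in a local cohomology sheaf and argue along a
filtration by multiplier ideals.

\head{Step 1.}
Let $I=(t_1,\dots,t_n)\OO_X$. Take a projective log resolution
$\mu:Y\to X$ of $I$ which is an isomorphism over $X_{\reg}\setminus\Gamma$,
and write $I\OO_Y=\OO_Y(-D)$. For $\nu\ge0$ put
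$$J_\nu=\mu_*\omega_Y(-\lfloor\nu D\rfloor)\subset\omega_X=\OO_X.$$
The corresponding higher direct images vanish by the relative
Kawamata--Viehweg theorem, since $-D$ is $\mu$-nef. We have $J_0=\OO_X$, and
$J_n\subset I$ by Skoda's theorem. For $\nu'\le\nu$, duality gives
$$R^{n-1}\mu_*\bigl(\OO_Y(\lfloor\nu D\rfloor)/
\OO_Y(\lfloor\nu'D\rfloor)\bigr)=\Ext^n(J_{\nu'}/J_\nu,\OO_X).$$
Denote this sheaf by $\MM_{\nu',\nu}$, and put $\MM_\nu=\MM_{0,\nu}$.

The space $X$ is Cohen--Macaulay and $\Gamma$ has pure codimension $n$. So
$\Ext^n(-,\OO_X)$ is left exact on coherent sheaves supported on $\Gamma$,
and a section of such an $\Ext^n$ is zero if it vanishes at the general
points of $\Gamma$. In particular, there are exact sequences
$$0\to\MM_{\nu'}\to\MM_\nu\to\MM_{\nu',\nu},$$
and $\OO_{X_b}\cong\Ext^n(\OO_X/I,\OO_X)$ is a subsheaf of $\MM_n$. The
natural map $\MM_\nu\to{\mathcal H}^n_\Gamma(\OO_X)$ is injective where $X$
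and $\Gamma$ are smooth.

\begin{claim}\label{base}
For each $m\in H^0(\Gamma,\MM_\nu)$ there is $m_S\in H^n_b(\OO_S)$ such that
$m=f^*m_S$ in ${\mathcal H}^n_\Gamma(\OO_X)$ at the general points of every
component of $\Gamma$.
\end{claim}

The claim implies the theorem. Indeed, pull-back of $H^n_b(\OO_S)$ to any
such point is injective, as one sees by restricting to a slice and taking
the trace. So $m\mapsto m_S$ is well defined, injective and $\OO_S$-linear.
It embeds $H^0(X_b,\OO_{X_b})$ in the annihilator of $(t_1,\dots,t_n)$ in
$H^n_b(\OO_S)$, which has dimension one.

We prove the claim by induction over the discrete set of rational numbers
$\nu$ at which $\lfloor\nu D\rfloor$ jumps, starting from $\MM_0=0$. Fix
such a $\nu>0$, and let $\nu'$ be slightly smaller.

\head{Step 2.}
We represent the leading term of $m$ by a topological class. Choose $P$
general of degree $d>\nu$, and put $\lambda=\nu/d=a/l$ with integers
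$0<a<l$. On $Y$ we have ${\rm div}\,P=dD+H$, where $H$ is smooth and $D+H$
has normal crossing support. Let $\tilde Y\to Y$ be the normalization of the
cyclic cover $y^l=P$. Let $Z\subset\tilde Y$ be the reduced preimage of $D$
and $p:Z\to\Gamma$ the projection.

Push $\OO_{\tilde Y}$, $\OO_Z$ and $\C_{\tilde Y}$ forward to $Y$, take the
eigensheaves for the character of $y^a$, and divide by $y^a$. The results
are respectively
$$\OO_Y(\lfloor\nu D\rfloor),\qquad
\OO_Y(\lfloor\nu D\rfloor)/\OO_Y(\lfloor\nu'D\rfloor),\qquad\LL_Y,$$
where $\LL_Y\subset\OO_Y(\lfloor\nu D\rfloor)$ is the sheaf of constant
multiples of single-valued branches of $P^{-\lambda}$. Thus the image $[m]$
of $m$ in $\MM_{\nu',\nu}$ is a section of $R^{n-1}p_*\OO_Z$.

Lemma \ref{fixed} attaches to $[m]$ a section $e$ of $R^{n-1}p_*\C$. By
functoriality $e$ lies in the same eigenspace, which is
$(R^{n-1}\mu_*\LL_Y)|_\Gamma$ by proper base change. Let
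$m'\in H^0(\Gamma,\MM_\nu)$ be its image under the map induced by
$\LL_Y\to\OO_Y(\lfloor\nu D\rfloor)/\OO_Y$.

For general $x\in\Gamma$, the fibre $Z_x$ is locally a finite quotient of a
normal crossing divisor, hence is Du Bois. Near such a point
$R^{n-1}p_*\OO_Z$ is locally free on $\Gamma$, with fibre
$\Gr^0_FH^{n-1}(Z_x,\C)$. So $[m']=[m]$ at the general points, and then
everywhere by Step 1. Therefore $m-m'$ is a section of $\MM_{\nu'}$, to
which the induction hypothesis applies.

\head{Step 3.}
It remains to prove the claim for $m'$. Restricting $e$ to
$X_{\reg}\setminus\{P=0\}$ gives a section of
$R^{n-1}j_*(K\otimes\LL)|_\Gamma$. By Lemma \ref{top}, after shrinking $S$,
it is the pull-back of a class
$$e_S\in H^{n-1}(S\setminus\{P=0\},\LL)=H^{n-1}(S\setminus\{b\},j_!\LL).$$
Let $m_S$ be the image of $e_S$ under the inclusion $j_!\LL\subset\OO$ and
the coboundary $H^{n-1}(S\setminus\{b\},\OO)\to H^n_b(\OO_S)$.

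On a small neighbourhood $\Omega\subset X_{\reg}$ of a general point of
$\Gamma$, we likewise have
$$H^{n-1}(\Omega\setminus\{P=0\},\LL)=H^{n-1}(\Omega\setminus\Gamma,j_!\LL),$$
and $e=f^*e_S$ in this group. The image of $m'$ in local cohomology is the
coboundary of the image of $e$ in $H^{n-1}(\Omega\setminus\Gamma,\OO)$.
Hence $m'=f^*m_S$ there. This proves Claim \ref{base}, and with it Theorem
\ref{constant}.
\end{proof}

\end{document}
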